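\documentclass[10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\impli}{\Rightarrow}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\def\epsilon{\varepsilon}
\newcommand{\sub}{\subseteq}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{problem}[theo]{Problem}

\numberwithin{equation}{section}

\title[Arithmetic means and weak compactness]{Arithmetic means and weak compactness in Lebesgue-Bochner spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Koml\'{o}s' theorem to functions with values in an arbitrary Banach space~$X$. Every bounded sequence in $L^1(\mu,X)$ has a subsequence whose arithmetic means, at almost every point, either are weakly Cauchy or have no weakly Cauchy subsequence. If the sequence is weakly convergent, then the means converge weakly almost everywhere. Thus the convex combinations in the theorems of Talagrand, \"{U}lger and Diestel-Ruess-Schachermayer can always be replaced by arithmetic means. It follows that $L^1(\mu,X)$ has the weak Banach-Saks property whenever $X$ is a Schur space, and that $\delta\mathcal{S}$-sets describe weak compactness up to averaging whenever $X$ is strongly weakly compactly generated. We prove that no averaging is needed if $X$ is L-embedded. Finally, we construct a separable Schur space $X$ such that $L^1([0,1],X)$ is not strongly weakly countably determined, which answers a question of Rodr\'{i}guez.
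\end{abstract}

\maketitle

\section{Introduction}

A basic problem about the Lebesgue-Bochner space $L^1(\mu,X)$ is to recognize its weakly compact sets from the values taken by their elements. Here and below, $X$ stands for a Banach space and $(\Omega,\Sigma,\mu)$ for a probability space. The oldest approach asks for the values to stay, with large probability, in a fixed weakly compact set.

\begin{defi}
A uniformly integrable set $K \sub L^1(\mu,X)$ is called a $\delta\cS$-set if to each $\delta>0$ there corresponds a weakly compact set $W\sub X$ with $\inf_{f\in K}\mu(f^{-1}(W))\geq 1-\delta$.
\end{defi}

Such sets are relatively weakly compact~\cite{die}. The converse holds when $X$ is reflexive or an $L^1$-space, but not in general~\cite{bat-hie}. Rodr\'{i}guez~\cite{rod} studied the spaces for which it holds, and showed that it can fail even for separable Schur spaces. The known criterion that works for every~$X$ involves convex combinations, see \cite{ulg} and \cite[Theorem~2.1]{drs}:

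\begin{theo}[\"{U}lger, Diestel-Ruess-Schachermayer]\label{theo:DRS}
A set $K\sub L^1(\mu,X)$ is relatively weakly compact if and only if it is uniformly integrable and, for every sequence $(f_n)$ in~$K$, there exist $g_n\in{\rm co}\{f_k:k\geq n\}$ such that $(g_n(\omega))$ is weakly convergent for $\mu$-a.e. $\omega\in\Omega$.
\end{theo}

This was preceded by Talagrand's parametrized version of Rosenthal's $\ell^1$-theorem~\cite{tal-wc} (cf.~\cite{drs}). It states that for every bounded sequence $(f_n)$ in $L^1(\mu,X)$ there exist $g_n\in{\rm co}\{f_k:k\geq n\}$ such that, for $\mu$-a.e.~$\omega$, either $(g_n(\omega))$ is weakly Cauchy or one of its tails is equivalent to the usual basis of~$\ell^1$.

Neither result says what the convex combinations are. For $X=\mathbb{R}$, Koml\'{o}s' theorem~\cite{kom} shows that the arithmetic means of a subsequence will do. This leads to the following question.

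\begin{problem}\label{problem:Means}
Can the convex combinations in Theorem~\ref{theo:DRS} and in Talagrand's theorem be replaced by the arithmetic means of a subsequence, for every Banach space~$X$?
\end{problem}

Garling~\cite{gar} extended Koml\'{o}s' theorem, with norm convergence, to super-reflexive spaces. Norm convergence of the means cannot be expected in general, even if $X$ has the Banach-Saks property~\cite{sch} (cf.~\cite{cem}). Balder~\cite{bal} obtained weak convergence when $\{f_n(\omega):n\in\Nat\}$ is relatively weakly compact for $\mu$-a.e.~$\omega$. D\'{i}az~\cite{dia} characterized weak compactness in $L^1(\mu,X)$ by regular summability methods and studied when the Ces\`{a}ro method suffices. Under Balder's assumption, or if $X^*$ is separable, countably many functionals are enough to test weak convergence, so one can apply the scalar theorem and diagonalize. In general one subsequence has to serve uncountably many functionals, and to our knowledge this case had not been settled.

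Our main result gives an affirmative answer to Problem~\ref{problem:Means}. For a sequence $(f_n)$ in $L^1(\mu,X)$ and an infinite set $A=\{a_1<a_2<\dots\}\sub\Nat$, we write
$$
	s_n^A:=\frac{1}{n}\sum_{i=1}^n f_{a_i}.
$$

\begin{theo}\label{theo:Main}
Let $(f_n)$ be a bounded sequence in $L^1(\mu,X)$. Then there exist an infinite set $M\sub\Nat$ and $C\in\Sigma$ such that, for every infinite set $A\sub M$:
\begin{enumerate}
\item[(i)] $(s_n^A(\omega))$ is weakly Cauchy for $\mu$-a.e. $\omega\in C$;
\item[(ii)] $(s_n^A(\omega))$ has no weakly Cauchy subsequence for $\mu$-a.e. $\omega\in\Omega\setminus C$;
\item[(iii)] there exist $n_1<n_2<\dots$ such that, for $\mu$-a.e. $\omega\in\Omega\setminus C$, some tail of $(s^A_{n_k}(\omega))_k$ is equivalent to the usual basis of~$\ell^1$.
\end{enumerate}
\end{theo}

In particular, $\mu(C)=1$ if $X$ does not contain~$\ell^1$. For arbitrary~$X$ we deduce:

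\begin{theo}\label{theo:Weak}
Suppose that $f_n\to f$ weakly in $L^1(\mu,X)$. Then there is an infinite set $M\sub\Nat$ such that, for every infinite set $A\sub M$, we have $s_n^A(\omega)\to f(\omega)$ weakly for $\mu$-a.e. $\omega\in\Omega$.
\end{theo}

As in the scalar case, the exceptional null sets depend on~$A$.

Both theorems are proved in Section~\ref{section:means}. There we also characterize relative weak compactness by arithmetic means, and show that these means can be taken to form a $\delta\cS$-set if $X$ is a subspace of a strongly weakly compactly generated (SWCG) space (Corollary~\ref{cor:Compact}). Another consequence is that $L^1(\mu,X)$ has the weak Banach-Saks property for every Schur space~$X$ (Corollary~\ref{cor:Schur}). The case $X=\mathbb{R}$ is Szlenk's theorem~\cite{szl}.

Section~\ref{section:further} deals with descriptions of weak compactness that do not use averages. If $X$ is L-embedded, then all relatively weakly compact subsets of $L^1(\mu,X)$ are $\delta\cS$-sets (Theorem~\ref{theo:Lembedded}). On the other hand, there is a separable Schur space~$X$ for which the weakly compact subsets of $L^1([0,1],X)$ cannot be controlled by the compact subsets of any separable metric space (Theorem~\ref{theo:Example}). This answers a question from \cite[Section~5]{rod-open}.

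\subsection*{Terminology}
We consider real Banach spaces only, and subspaces are closed. We write $B_Z$ for the closed unit ball of a Banach space~$Z$. The space $Z$ is {\em SWCG}~\cite{sch-whe} if it contains a weakly compact set~$G$ such that, for every weakly compact $W\sub Z$ and every $\epsilon>0$, we have $W\sub nG+\epsilon B_Z$ for some $n\in\Nat$. Separable Schur spaces are SWCG. The space $Z$ has the {\em weak Banach-Saks property} if every weakly convergent sequence has a subsequence with norm convergent arithmetic means.

Elements of $L^1(\mu,X)$ are identified with Borel measurable representatives having separable range. Uniformly integrable sets are understood to be bounded.

Given an infinite set $M\sub\Nat$, let $[M]$ be the family of its infinite subsets and $[M]^m$ the family of its subsets of cardinality~$m$. Limits over $F\in[M]^m$ are taken as $\min F\to\infty$. We write $A\sub^*M$ if $A\setminus M$ is finite, and $F<G$ if $\max F<\min G$. The symbol $F|n$ denotes the first $n$ elements of a set $F\sub\Nat$, and we use it in the same way for sequences.

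\section{Arithmetic means in $L^1(\mu,X)$}\label{section:means}

The proof of Theorem~\ref{theo:Main} has two parts. In Subsection~\ref{subsection:Sublinear} we show that a random sublinear functional of the means converges almost everywhere, after passing to a subsequence. In Subsection~\ref{subsection:Dichotomy} we apply this to the support functions of a transfinite sequence of random subsets of~$B_{X^*}$. In both subsections $(f_n)$ is a fixed bounded sequence in $L^1(\mu,X)$. We can and do assume there that $X$ is separable.

We will need two standard facts. The first one follows from Ramsey's theorem and a diagonal argument.

\begin{fact}\label{fact:Ramsey}
Let $N\in[\Nat]$. For each $k\in\Nat$, let $\gamma_k$ be a map from $[N]^{m_k}$ to a compact metric space. Then there is $M\in[N]$ such that $\lim_{F\in[M]^{m_k}}\gamma_k(F)$ exists for every $k\in\Nat$.
\end{fact}

The second one consists of Koml\'{o}s' theorem~\cite{kom} and the subsequence splitting lemma (see e.g. \cite[Section~5.2]{alb-kal}).

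\begin{fact}\label{fact:Scalar}
Let $(h_n)$ be a bounded sequence in $L^1(\mu)$ and $N\in[\Nat]$. Then there is $M\in[N]$ such that:
\begin{enumerate}
\item[(i)] for some $h\in L^1(\mu)$ and every $A\in[M]$, the arithmetic means of $(h_n)_{n\in A}$ converge to~$h$ $\mu$-a.e.;
\item[(ii)] there are pairwise disjoint sets $D_n\in\Sigma$ such that $\{h_n\chi_{\Omega\setminus D_n}:n\in M\}$ is uniformly integrable.
\end{enumerate}
\end{fact}

\subsection{A sublinear Koml\'{o}s theorem}\label{subsection:Sublinear}

By a {\em sublinear integrand} we mean a function $p:\Omega\times X\to\mathbb{R}$ which is measurable in the first variable, sublinear in the second one, and satisfies $p(\omega,x)\leq\|x\|$. Each $p(\omega,\cdot)$ is then $1$-Lipschitz. Hence $p(f):=p(\cdot,f(\cdot))$ is measurable for every $f\in L^1(\mu,X)$.

\begin{defi}
A set $M\in[\Nat]$ stabilizes $p$ if there is a measurable function $\theta:\Omega\to\mathbb{R}$ such that $p(s_n^A)\to\theta$ $\mu$-a.e. for every $A\in[M]$.
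\end{defi}

In this case $p(s_n^A)\to\theta$ $\mu$-a.e. for every infinite $A\sub^*M$ as well. Indeed, if $A':=A\setminus(A|k)$, then $ns_n^A-(n-k)s_{n-k}^{A'}$ does not depend on $n>k$. This makes diagonal arguments available. In particular, the next theorem extends at once to countably many integrands.

\begin{theo}\label{theo:Sublinear}
Let $p$ be a sublinear integrand. Then every infinite subset of~$\Nat$ has an infinite subset which stabilizes~$p$.
\end{theo}

The use of Ramsey's theorem below goes back to Brunel and Sucheston~\cite{bru-suc}. Step~3 adapts a covering argument from proofs of Kingman's subadditive ergodic theorem (see~\cite{kat-wei}), and Step~4 is in the spirit of Aldous' subsequence principle~\cite{ald}.

\begin{proof}
We denote by~$M$ the given infinite set, and also its successive refinements. In Steps~1--4 we assume that $\|f_n(\omega)\|\leq1$ for all $n$ and~$\omega$. For a non-empty finite set $F\sub\Nat$, put
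$$
	u_F:=p\Big(\frac{1}{|F|}\sum_{n\in F}f_n\Big).
$$
Then $|u_F|\leq1$, and $F\mapsto|F|u_F$ is subadditive on disjoint sets.

{\em Step 1. The upper estimate.}
The functions $u_F$ lie in the unit ball of a separable subspace of~$L^2(\mu)$, which is weakly compact and weakly metrizable. By Fact~\ref{fact:Ramsey}, we can assume that the weak limit
$$
	\theta_m:=\lim_{F\in[M]^m}u_F
$$
exists for every $m\in\Nat$. We take representatives with $|\theta_m|\leq1$ and define $\theta:=\inf_m\theta_m$.

Choose $i_1<i_2<\dots$ in~$M$ recursively so that
$$
	\Big|\int_\Omega(u_F-\theta_m)(u_G-\theta_m)\,d\mu\Big|\leq2^{-k}
$$
whenever $F\sub\{i_1,\dots,i_k\}$, $|F|=m$, $G\in[M]^m$ and $\min G\geq i_{k+1}$. This is possible because only finitely many sets~$F$ occur at each stage. Replace $M$ by $\{i_k:k\in\Nat\}$. Now, for any $F_1<\dots<F_q$ in $[M]^m$, expanding the square gives
\begin{equation}\label{eqn:L2}
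	\Big\|\frac1q\sum_{j=1}^q u_{F_j}-\theta_m\Big\|_{L^2(\mu)}^2
	\leq\frac{1}{q^2}\Big(4q+2\sum_{j\geq2}\frac{j-1}{2^{j-1}}\Big)\leq\frac8q.
\end{equation}

Let $F\in[M]^n$ with $n\geq m$, and put $q:=\lfloor n/m\rfloor$. Split $F$ into consecutive blocks $F_1<\dots<F_q$ of size~$m$, followed by fewer than $m$ points. By subadditivity,
\begin{equation}\label{eqn:Blocks}
	u_F\leq\frac1q\sum_{j=1}^q u_{F_j}+\frac{2m}{n}.
\end{equation}

Given $A\in[M]$, split it into consecutive blocks $F_1<F_2<\dots$ of size~$m$. By~\eqref{eqn:L2}, the averages $q^{-1}\sum_{j\leq q}u_{F_j}$ converge to~$\theta_m$ $\mu$-a.e. as $q$ runs through the squares. Since $|u_{F_j}|\leq1$, they converge along all of~$\Nat$. As $m$ is arbitrary, \eqref{eqn:Blocks} yields
\begin{equation}\label{eqn:Upper}
	\limsup_{n\to\infty}u_{A|n}\leq\theta\quad\mu\mbox{-a.e.}
\end{equation}

{\em Step 2. The numbers $e_n:=\limsup_{F\in[M]^n}\int_\Omega|u_F-\theta|\,d\mu$ tend to~$0$.}
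For $n\geq k$ and $F\in[M]^n$, inequalities \eqref{eqn:L2} and~\eqref{eqn:Blocks} give
\begin{align*}
	\int_\Omega(u_F-\theta)^+\,d\mu
	&\leq\sum_{m=1}^k\int_\Omega(u_F-\theta_m)^+\,d\mu+\int_\Omega\Big(\min_{m\leq k}\theta_m-\theta\Big)\,d\mu\\
	&\leq\sum_{m=1}^k\Big(\sqrt{\frac{8}{\lfloor n/m\rfloor}}+\frac{2m}{n}\Big)+\int_\Omega\Big(\min_{m\leq k}\theta_m-\theta\Big)\,d\mu.
\end{align*}
Letting first $n\to\infty$ and then $k\to\infty$, we see that $\sup_{F\in[M]^n}\int_\Omega(u_F-\theta)^+\,d\mu\to0$. On the other hand,
\begin{equation}\label{eqn:Positive}
	\lim_{F\in[M]^n}\int_\Omega(u_F-\theta)\,d\mu=\int_\Omega(\theta_n-\theta)\,d\mu\geq0
	\quad\mbox{for every }n\in\Nat.
\end{equation}
The assertion follows from the identity $|v|=2v^+-v$. Further refinements of~$M$ leave the $\theta_m$'s unchanged and do not increase the $e_n$'s.

{\em Step 3. A maximal inequality.}
For rational $\epsilon>0$, integers $a\leq b$ and $F\in[M]^b$, define
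$$
	E(\epsilon,a,F):=\bigcup_{n=a}^b\{\omega\in\Omega:\,u_{F|n}(\omega)<\theta(\omega)-\epsilon\}.
$$
By Fact~\ref{fact:Ramsey}, we can assume that all the limits
$$
	c(\epsilon,a,b):=\lim_{F\in[M]^b}\mu(E(\epsilon,a,F))
$$
exist. We claim that
\begin{equation}\label{eqn:Maximal}
	\epsilon\,c(\epsilon,a,b)\leq e_m+\frac{4m}{a}\quad\mbox{for every }m\in\Nat.
\end{equation}
The point is that the right-hand side does not depend on~$b$.

Put $\psi_F:=|F|(u_F-\theta)$. This is again subadditive on disjoint sets, and $\psi_F\leq2$ if $F$ is a singleton. Take $l=qm\geq b$ and $G\in[M]^l$. By an interval we mean a set of consecutive elements of~$G$. Split $G$ into intervals $F_1<\dots<F_q$ of size~$m$. For $1\leq i\leq l-b+1$, let $G_i$ be the interval of size~$b$ that starts at the $i$th element of~$G$.

Fix $\omega\in\Omega$, and call the $i$th element of~$G$ {\em bad} if $i\leq l-b+1$ and $\omega\in E(\epsilon,a,G_i)$. Each bad element is the first point of an interval~$I$ with $|I|\geq a$ and $\psi_I(\omega)<-\epsilon|I|$. Choose such an interval for the first bad element, then one for the first bad element not yet covered, and so on. We obtain pairwise disjoint intervals $I_1,\dots,I_h$ which cover all bad elements, with $h\leq l/a$.

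Partition $G$ into $I_1,\dots,I_h$, those $F_j$'s which meet none of these intervals, and singletons. Each singleton lies in some~$F_j$ that meets one of $I_1,\dots,I_h$ without being contained in it. There are at most $2h$ such $F_j$'s, hence at most $2ml/a$ singletons. Therefore
$$
	\psi_G(\omega)\leq-\epsilon\sum_{i=1}^{l-b+1}\chi_{E(\epsilon,a,G_i)}(\omega)+\sum_{j=1}^q|\psi_{F_j}(\omega)|+\frac{4ml}{a}.
$$
This holds for every $\omega\in\Omega$. We integrate, divide by~$l$ and let $\min G\to\infty$. In view of~\eqref{eqn:Positive}, we get
$$
	0\leq-\epsilon\,\frac{l-b+1}{l}\,c(\epsilon,a,b)+e_m+\frac{4m}{a}.
$$
Letting $q\to\infty$ proves~\eqref{eqn:Maximal}.

{\em Step 4. The lower estimate.}
By Step~2 and~\eqref{eqn:Maximal}, there are integers $l_1<l_2<\dots$ such that $l_k\geq k^2$ and $c(2^{-k},l_k,b)<2^{-k}$ for all $b\geq l_k$. Choose $j_1<j_2<\dots$ in~$M$ such that
$$
	\mu(E(2^{-k},l_k,F))<2^{-k}\quad\mbox{whenever }F\in[M]^{l_{k+1}}\mbox{ and }\min F>j_k,
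$$
and replace $M$ by $\{j_k:k\in\Nat\}$.

Take $A=\{a_1<a_2<\dots\}\in[M]$ and put $H_k:=\{a_{k+1},\dots,a_{k+l_{k+1}}\}$, so that $\min H_k>j_k$. By the Borel-Cantelli lemma, $\mu$-a.e. $\omega$ belongs to only finitely many of the sets $E(2^{-k},l_k,H_k)$. The symmetric difference of $A|n$ and $H_k|n$ has at most $2k$ elements, and $p(\omega,\cdot)$ is $1$-Lipschitz. So, for such an~$\omega$, all large~$k$ and $l_k\leq n\leq l_{k+1}$, we have
$$
	u_{A|n}(\omega)\geq u_{H_k|n}(\omega)-\frac{2k}{n}\geq\theta(\omega)-2^{-k}-\frac2k.
$$
Together with~\eqref{eqn:Upper}, this shows that $p(s_n^A)=u_{A|n}\to\theta$ $\mu$-a.e. By homogeneity, the theorem is proved for all uniformly bounded sequences.

{\em Step 5. The general case.}
Apply Fact~\ref{fact:Scalar}(ii) to the functions $\|f_n(\cdot)\|$. At each point of~$\Omega$, replacing $f_n$ by $f_n\chi_{\Omega\setminus D_n}$ alters at most one term, so it changes the means by a null sequence. Thus we can assume that $\{f_n:n\in M\}$ is uniformly integrable.

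For $R\in\Nat$, put $f_{n,R}:=f_n\chi_{\{\|f_n(\cdot)\|\leq R\}}$. By the uniformly bounded case, Fact~\ref{fact:Scalar}(i) and a diagonal argument, we can assume that there are measurable functions $\zeta_R$ and~$\eta_R$ such that
$$
	p\Big(\frac1n\sum_{i\in A|n}f_{i,R}\Big)\to\zeta_R
	\quad\mbox{and}\quad
	\frac1n\sum_{i\in A|n}\|f_i(\cdot)-f_{i,R}(\cdot)\|\to\eta_R
	\quad\mu\mbox{-a.e.}
$$
for every $A\in[M]$ and every $R\in\Nat$. The sequence $(\eta_R)$ is non-increasing $\mu$-a.e., and $\int_\Omega\eta_R\,d\mu\to0$ by Fatou's lemma and uniform integrability. Hence $\eta_R\to0$ $\mu$-a.e. For each $A\in[M]$ we have
$$
	\limsup_{n\to\infty}|p(s_n^A)-\zeta_R|\leq\eta_R\quad\mu\mbox{-a.e.}
$$
It follows that $|\zeta_R-\zeta_{R'}|\leq\eta_R+\eta_{R'}$ $\mu$-a.e. So $\zeta:=\lim_R\zeta_R$ exists $\mu$-a.e., and $p(s_n^A)\to\zeta$ $\mu$-a.e. for every $A\in[M]$.
\end{proof}

\subsection{The dichotomy}\label{subsection:Dichotomy}

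Let $B$ be the compact metrizable space $(B_{X^*},w^*)$, and fix a countable base~$\cV$ of its topology. A {\em random compact set} is a map~$K$ from~$\Omega$ to the (possibly empty) closed subsets of~$B$ such that $\{\omega:K(\omega)\cap U\neq\emptyset\}\in\Sigma$ for every open set $U\sub B$.

\begin{lem}\label{lem:Random}
The random compact sets are exactly the maps of the form
$$
	K(\omega)=B\setminus\bigcup\{V\in\cV:\,\omega\in E_V\},\quad\mbox{where }E_V\in\Sigma\mbox{ for all }V\in\cV.
$$
In particular, they are stable under countable intersections.
\end{lem}
\begin{proof}
A random compact set has this form with $E_V:=\{\omega:K(\omega)\cap V=\emptyset\}$. Conversely, let $K$ have this form and let $Q\sub B$ be compact. Then $K(\omega)\cap Q=\emptyset$ if and only if $\omega\in\bigcap_{V\in\mathcal{W}}E_V$ for some finite cover $\mathcal{W}\sub\cV$ of~$Q$. This is a measurable condition, and every open subset of~$B$ is $\sigma$-compact.
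\end{proof}

The transfinite derivation in the next proof is modelled on that of Talagrand~\cite{tal-wc}. Theorem~\ref{theo:Sublinear} takes the place of his repeated passage to convex combinations.

\begin{lem}\label{lem:Kernel}
Let $r<t$ be real numbers and $N\in[\Nat]$. Then there exist $M\in[N]$ and a random compact set~$K$ such that, for every infinite $A\sub^*M$, the following statements hold for $\mu$-a.e. $\omega\in\Omega$:
\begin{enumerate}
\item[(a)] $K(\omega)$ contains every $x^*\in B$ satisfying
$$
	\liminf_{n\to\infty}x^*(s_n^A(\omega))<r\quad\mbox{and}\quad\limsup_{n\to\infty}x^*(s_n^A(\omega))>t.
$$
\item[(b)] If $U$ is a non-empty relatively open subset of~$K(\omega)$, then for all large enough~$n$ there exist $x^*,y^*\in U$ with $x^*(s_n^A(\omega))<r$ and $y^*(s_n^A(\omega))>t$.
\end{enumerate}
\end{lem}
\begin{proof}
Given a random compact set~$K$ and $V\in\cV$, define
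$$
	p^{\pm}_{K,V}(\omega,x):=\sup\{\pm x^*(x):\,x^*\in K(\omega)\cap V\}
$$
if $K(\omega)\cap V\neq\emptyset$, and $p^{\pm}_{K,V}(\omega,x):=0$ otherwise. These are sublinear integrands. Their measurability follows from the fact that the sets $\{x^*\in V:\pm x^*(x)>c\}$ are open.

We define random compact sets~$K_\alpha$ and sets $M_\alpha\in[N]$ by recursion on $\alpha<\omega_1$. Put $K_0:=B$, and $K_\alpha:=\bigcap_{\xi<\alpha}K_\xi$ if $\alpha$ is a limit ordinal. Once $K_\alpha$ is known, Theorem~\ref{theo:Sublinear} provides $M_\alpha\in[N]$ which satisfies $M_\alpha\sub^*M_\xi$ for all $\xi<\alpha$ and stabilizes $p^{+}_{K_\alpha,V}$ and $p^{-}_{K_\alpha,V}$ for all $V\in\cV$. Denote the respective limits by $b_{\alpha,V}$ and $-a_{\alpha,V}$. Then put
$$
	K_{\alpha+1}(\omega):=K_\alpha(\omega)\setminus\bigcup\{V\in\cV:\,a_{\alpha,V}(\omega)\geq r\ \mbox{ or }\ b_{\alpha,V}(\omega)\leq t\}.
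$$
Lemma~\ref{lem:Random} ensures that all these maps are random compact sets.

For each $V\in\cV$, the function $\alpha\mapsto\mu(\{\omega:K_\alpha(\omega)\cap V\neq\emptyset\})$ is non-increasing on~$\omega_1$, hence eventually constant. Since $\cV$ is countable, there is $\alpha<\omega_1$ such that, for $\mu$-a.e.~$\omega$, every $V\in\cV$ which meets $K_\alpha(\omega)$ also meets $K_{\alpha+1}(\omega)$. For such an~$\omega$ we have
\begin{equation}\label{eqn:Perfect}
	a_{\alpha,V}(\omega)<r\quad\mbox{and}\quad b_{\alpha,V}(\omega)>t
	\quad\mbox{whenever }V\in\cV\mbox{ meets }K_\alpha(\omega).
\end{equation}

We take $K:=K_\alpha$ and $M:=M_\alpha$. Let $A\sub^*M$ be infinite. Since $\alpha$ is countable, $\mu$-a.e. $\omega$ satisfies~\eqref{eqn:Perfect} and also
\begin{equation}\label{eqn:Limits}
	\inf_{x^*\in K_\xi(\omega)\cap V}x^*(s_n^A(\omega))\to a_{\xi,V}(\omega),
	\qquad
	\sup_{x^*\in K_\xi(\omega)\cap V}x^*(s_n^A(\omega))\to b_{\xi,V}(\omega)
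\end{equation}
for all $\xi\leq\alpha$ and all $V\in\cV$ meeting $K_\xi(\omega)$. Fix such an~$\omega$. Statement~(b) follows from \eqref{eqn:Perfect} and~\eqref{eqn:Limits} with $\xi=\alpha$.

To check~(a), take $x^*\in B\setminus K(\omega)$. There is $\xi<\alpha$ such that $x^*\in K_\xi(\omega)\setminus K_{\xi+1}(\omega)$. So $x^*$ belongs to some $V\in\cV$ with $a_{\xi,V}(\omega)\geq r$ or $b_{\xi,V}(\omega)\leq t$. By~\eqref{eqn:Limits}, either $\liminf_n x^*(s_n^A(\omega))\geq r$ or $\limsup_n x^*(s_n^A(\omega))\leq t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:Main}]
Let $(r_j,t_j)_{j\in\Nat}$ enumerate the pairs of rationals $r<t$. We first stabilize the integrand $(\omega,x)\mapsto\|x\|$, then apply Lemma~\ref{lem:Kernel} to each pair in turn, and finally diagonalize. We obtain $M\in[\Nat]$ and random compact sets~$K^j$ with the following property: for every $A\in[M]$ and $\mu$-a.e.~$\omega$, the sequence $(s_n^A(\omega))$ is bounded and (a) and~(b) hold for all the triples $(K^j,r_j,t_j)$. Define
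$$
	C:=\{\omega\in\Omega:\,K^j(\omega)=\emptyset\mbox{ for all }j\in\Nat\}\in\Sigma.
$$
Fix $A\in[M]$ and write $s_n:=s_n^A$.

(i): By~(a), for $\mu$-a.e. $\omega\in C$ and every $x^*\in B$, the upper and lower limits of the bounded sequence $(x^*(s_n(\omega)))$ coincide.

(ii): For $\omega\in\Omega\setminus C$, take the least~$j$ with $K^j(\omega)\neq\emptyset$ and put $K(\omega):=K^j(\omega)$, $r(\omega):=r_j$ and $t(\omega):=t_j$. Consider the following relatively open subsets of~$K(\omega)$:
\begin{align*}
	H_n^0(\omega)&:=\{x^*\in K(\omega):\,x^*(s_n(\omega))<r(\omega)\},\\
	H_n^1(\omega)&:=\{x^*\in K(\omega):\,x^*(s_n(\omega))>t(\omega)\}.
\end{align*}
Suppose that (b) holds at~$\omega$, and let $P\in[\Nat]$. For $i\in\{0,1\}$ and $m\in\Nat$, the set $\bigcup\{H_n^i(\omega):n\in P,\,n\geq m\}$ is dense in~$K(\omega)$. By Baire's theorem, some $x^*$ belongs to all these sets. Then $(x^*(s_n(\omega)))_{n\in P}$ does not converge.

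(iii): Put $n_1:=1$ and suppose that $n_1<\dots<n_k$ have been chosen. By a {\em cell} at~$\omega$ we mean a non-empty set of the form
$$
	K(\omega)\cap\bigcap_{l\in J}H_{n_l}^{i_l}(\omega),\quad\mbox{where }J\sub\{1,\dots,k\}\mbox{ and }i_l\in\{0,1\}.
$$
Let $G_{k,n}$ be the set of all $\omega\in\Omega\setminus C$ at which some cell misses $H_n^0(\omega)$ or misses~$H_n^1(\omega)$.

This set is measurable. Indeed, there are measurable maps $g_m:\Omega\setminus C\to B$ such that $\{g_m(\omega):m\in\Nat\}$ is a dense subset of~$K(\omega)$ for every~$\omega$ (see e.g. \cite[Chapter~III]{cas-val}). A finite intersection of sets $H_n^i(\omega)$ is non-empty if and only if it contains some $g_m(\omega)$, which is a measurable condition.

There are finitely many cells at each point. So (b) implies that $\mu$-a.e. $\omega$ belongs to $G_{k,n}$ for only finitely many~$n$. Hence we can choose $n_{k+1}>n_k$ with $\mu(G_{k,n_{k+1}})\leq2^{-k}$. This completes the recursion.

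By the Borel-Cantelli lemma, for $\mu$-a.e. $\omega\in\Omega\setminus C$ there is $k_0$ such that $\omega\notin G_{k,n_{k+1}}$ for all $k\geq k_0$. By induction on $k>k_0$, all the sets $\bigcap_{l=k_0+1}^kH_{n_l}^{i_l}(\omega)$ are then non-empty. Given real numbers $c_{k_0+1},\dots,c_k$, put $i_l:=1$ if $c_l\geq0$ and $i_l:=0$ otherwise. Pick $x^*\in\bigcap_lH_{n_l}^{i_l}(\omega)$ and $y^*\in\bigcap_lH_{n_l}^{1-i_l}(\omega)$. As in~\cite{ros}, we get
$$
	\Big\|\sum_{l}c_ls_{n_l}(\omega)\Big\|
	\geq\frac{x^*-y^*}{2}\Big(\sum_{l}c_ls_{n_l}(\omega)\Big)
	\geq\frac{t(\omega)-r(\omega)}{2}\sum_{l}|c_l|.
$$
Since $(s_n(\omega))$ is bounded, $(s_{n_l}(\omega))_{l>k_0}$ is equivalent to the usual basis of~$\ell^1$.
\end{proof}

\subsection{Weak compactness}

\begin{proof}[Proof of Theorem~\ref{theo:Weak}]
Take $M$ and $C$ as in Theorem~\ref{theo:Main}. Fix $A\in[M]$, write $s_n:=s_n^A$, and let $(n_k)$ be given by~(iii). Note that $s_n\to f$ weakly in $L^1(\mu,X)$.

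For $m\in\Nat$, let $L_m\in\Sigma$ be the set of all~$\omega$ such that
$$
	\Big\|\sum_{k\geq m}c_ks_{n_k}(\omega)\Big\|\geq\frac1m\sum_{k\geq m}|c_k|
$$
for every finitely supported sequence $(c_k)$ of rationals. If $\mu(L_m)>0$, then integration shows that $(s_{n_k})_{k\geq m}$ is equivalent to the usual basis of~$\ell^1$. This is impossible for a weakly convergent sequence. Since the $L_m$'s cover almost all of $\Omega\setminus C$, we get $\mu(C)=1$.

Thus $(s_n(\omega))$ is weakly Cauchy for $\mu$-a.e.~$\omega$. By Mazur's theorem, there exist $g_n\in{\rm co}\{s_k:k\geq n\}$ with $\|g_n-f\|_{L^1(\mu,X)}\leq2^{-n}$, so that $g_n\to f$ $\mu$-a.e. Wherever both conditions hold, we have $\lim_nx^*(s_n(\omega))=\lim_nx^*(g_n(\omega))=x^*(f(\omega))$ for all $x^*\in X^*$.
\end{proof}

\begin{cor}\label{cor:Compact}
For a bounded set $K\sub L^1(\mu,X)$, the following are equivalent:
\begin{enumerate}
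\item[(i)] $K$ is relatively weakly compact.
\item[(ii)] $K$ is uniformly integrable and every sequence in~$K$ has a subsequence whose arithmetic means converge weakly $\mu$-a.e.
\end{enumerate}
If $X$ is a subspace of a SWCG space, then they are also equivalent to:
\begin{enumerate}
\item[(iii)] Every sequence in~$K$ has a subsequence whose arithmetic means form a $\delta\cS$-set.
\end{enumerate}
\end{cor}
\begin{proof}
We denote by $(f_n)$ the subsequence under consideration and by $(s_n)$ its means.

(i)$\impli$(ii): Uniform integrability is part of Theorem~\ref{theo:DRS}. The rest follows from the Eberlein-\v{S}mulian theorem and Theorem~\ref{theo:Weak}.

(ii)$\impli$(i): For $n\geq2$, the function $g_n:=(n^2s_{n^2}-ns_n)/(n^2-n)$ belongs to ${\rm co}\{f_k:k>n\}$. The sequence $(g_n(\omega))$ converges weakly whenever $(s_n(\omega))$ does, so Theorem~\ref{theo:DRS} applies.

(ii)$\impli$(iii): After a modification on a null set, $(s_n(\omega))$ converges weakly for every~$\omega$. Let $F(\omega)$ be the weakly compact set formed by this sequence and its limit. For every closed convex set $Q\sub X$ we have
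$$
	\{\omega\in\Omega:\,F(\omega)\sub Q\}=\bigcap_{n\in\Nat}s_n^{-1}(Q)\in\Sigma.
$$
By \cite[Proposition~2.8]{rod}, if a weakly compact valued multi-function into a subspace of a SWCG space has this measurability property, then every uniformly integrable set of its selectors is a $\delta\cS$-set. This applies to $\{s_n:n\in\Nat\}$.

(iii)$\impli$(i): Since $\delta\cS$-sets are relatively weakly compact, some subsequence $(s_{n_k})$ with $n_k>k^2$ converges weakly in $L^1(\mu,X)$. The mean of $f_{k+1},\dots,f_{n_k}$ is at distance $O(1/k)$ from~$s_{n_k}$, so these means converge weakly too. Now apply Theorem~\ref{theo:DRS} to a one-point probability space, with $L^1(\mu,X)$ as the range space.
\end{proof}

The averaging in~(iii) cannot be omitted. Indeed, the proof of \cite[Theorem~2.9]{rod} gives a separable Schur space~$X$ and a weakly null sequence in $L^1([0,1],X)$ no subsequence of which is a $\delta\cS$-set.

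\begin{cor}\label{cor:Schur}
Suppose that $X$ has the Schur property and that $f_n\to f$ weakly in $L^1(\mu,X)$. Then there is $M\in[\Nat]$ such that, for every $A\in[M]$, we have $s_n^A\to f$ both $\mu$-a.e. in the norm of~$X$ and in the norm of $L^1(\mu,X)$. In particular, $L^1(\mu,X)$ has the weak Banach-Saks property.
\end{cor}
\begin{proof}
Theorem~\ref{theo:Weak} and the Schur property give the first convergence. The means are uniformly integrable, so Vitali's theorem gives the second one.
\end{proof}

\section{Further results}\label{section:further}

\subsection{L-embedded spaces}

The space $X$ is {\em L-embedded} if $X^{**}=X\oplus_1X_s$ for some subspace $X_s\sub X^{**}$. Besides reflexive spaces and $L^1$-spaces, this class contains the preduals of von Neumann algebras, the Hardy space~$H^1$, the quotient $L^1/H^1_0$ and the duals of M-embedded spaces, see \cite[Chapter~IV]{hww}. We show that $\delta\cS$-sets describe weak compactness for all of them.

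For a Banach space~$Z$ and $x,y\in Z$, we write
$$
	\rho_Z(x,y):=\frac{\|x+y\|+\|x-y\|}{2}-\|x\|.
$$
This function is non-negative, positively homogeneous in $(x,y)$ and $2$-Lipschitz in~$x$.

\begin{lem}\label{lem:Rho}
Let $K$ be a relatively weakly compact subset of a Banach space~$Z$, and let $\epsilon>0$. Then there is a non-empty finite set $F\sub Z$ such that $\min_{x\in F}\rho_Z(x,y)\leq\epsilon$ for every $y\in K$.
\end{lem}
\begin{proof}
Suppose not. Then for every norm compact set $Q\sub Z$ there is $y\in K$ such that $\rho_Z(x,y)\geq\epsilon/2$ for all $x\in Q$. Choose recursively $y_n\in K$ in this way for the set $Q_n:=\{\sum_{i<n}t_iy_i:|t_i|\leq2^{n+1}\}$.

Let $(r_n)$ be the Rademacher functions, and let $(a_n)$ be a finitely supported sequence of non-negative numbers with sum~$1$. Put $S_n:=\sum_{i\leq n}a_ir_iy_i\in L^1([0,1],Z)$. By independence,
$$
	\|S_n\|-\|S_{n-1}\|=\int_0^1\rho_Z(S_{n-1}(t),a_ny_n)\,dt\geq0.
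$$
If $a_n\geq2^{-n-1}$, then $S_{n-1}/a_n$ takes values in~$Q_n$, so the integral is at least $a_n\epsilon/2$. The remaining $a_n$'s add up to at most~$1/2$. Hence $\|\sum_na_nr_ny_n\|\geq\epsilon/4$.

On the other hand, some subsequence $(y_{n_k})$ is weakly convergent, and so $(r_{n_k}y_{n_k})$ is weakly null in $L^1([0,1],Z)$ (see \cite[Proposition~4.1]{bat-hie}). This contradicts Mazur's theorem.
\end{proof}

\begin{theo}\label{theo:Lembedded}
If $X$ is isomorphic to a subspace of an L-embedded space, then the relatively weakly compact subsets of $L^1(\mu,X)$ are exactly the $\delta\cS$-sets.
\end{theo}
\begin{proof}
The conclusion passes to subspaces and is invariant under isomorphisms, so we can assume that $X$ is L-embedded. Let $K\sub Z:=L^1(\mu,X)$ be relatively weakly compact and fix $\delta>0$.

By Lemma~\ref{lem:Rho} and the density of simple functions, for each $k\in\Nat$ there is a finite set $G_k$ of simple functions such that $\min_{g\in G_k}\rho_Z(g,f)\leq\delta4^{-k}/2$ for all $f\in K$. Let $F_k\sub X$ be the finite set of all values of the members of~$G_k$, and put $\varphi_k(y):=\min_{x\in F_k}\rho_X(x,y)$. Since $\rho_Z(g,f)=\int_\Omega\rho_X(g(\cdot),f(\cdot))\,d\mu$, we have
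$$
	\int_\Omega\varphi_k\circ f\,d\mu\leq\frac{\delta}{2\cdot4^k}\quad\mbox{for all }f\in K.
$$
Choose $R>0$ such that $\|f\|_Z\leq R\delta/2$ for all $f\in K$. By Chebyshev's inequality, the set
$$
	W:=\{y\in RB_X:\,\varphi_k(y)\leq2^{-k}\mbox{ for all }k\in\Nat\}
$$
satisfies $\mu(f^{-1}(W))\geq1-\delta$ for all $f\in K$.

It remains to check that $W$ is relatively weakly compact. Let $(y_i)$ be a net in~$W$ which $w^*$-converges to $y+y_s$, where $y\in X$ and $y_s\in X_s$. For every $x\in X$, the $w^*$-lower semicontinuity of the norm gives
$$
	\liminf_i\rho_X(x,y_i)\geq\rho_{X^{**}}(x,y+y_s)=\rho_X(x,y)+\|y_s\|\geq\|y_s\|.
$$
As $F_k$ is finite, it follows that $\|y_s\|\leq2^{-k}$ for every~$k$. Hence $y_s=0$.
\end{proof}

\subsection{A Schur space}

A Banach space~$Z$ is {\em strongly weakly countably determined} (SWCD)~\cite{kam-mer} if there exist a separable metric space~$S$ and an upper semicontinuous compact valued map~$\Phi$ from $S$ to $(Z,w)$ such that every weakly compact subset of~$Z$ is contained in $\Phi(L)$ for some compact set $L\sub S$. If $S$ can be taken Polish, then $Z$ is {\em strongly weakly $\mathcal{K}$-analytic} (SWKA)~\cite{mer-sta}. Subspaces of SWCG spaces are SWKA.

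Schl\"{u}chtermann and Wheeler~\cite{sch-whe} asked whether being SWCG passes from $X$ to $L^1(\mu,X)$, and Rodr\'{i}guez \cite[Section~5]{rod-open} asked the same for SWKA and SWCD. We show that even the strongest of these three hypotheses does not give the weakest conclusion.

\begin{theo}\label{theo:Example}
There exist a separable Schur space~$X$ and weakly compact sets $K_\beta\sub B_{L^1([0,1],X)}$, $\beta\in\{0,1\}^\Nat$, such that $\bigcup_{\beta\in I}K_\beta$ is not relatively weakly compact for any infinite set $I\sub\{0,1\}^\Nat$. Consequently, $L^1([0,1],X)$ is not SWCD.
\end{theo}

The idea is to place a variant of Talagrand's space from~\cite{tal-dp} along each branch of the dyadic tree $\cT:=\bigcup_{n\in\Nat}\{0,1\}^n$. We write $|\sigma|$ for the length of $\sigma\in\cT$. For $E\sub\cT$, let $T(E)\sub\cT$ be the set of all initial segments of elements of~$E$, and put
$$
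	w(E):=\sup_{n\in\Nat}|T(E)\cap\{0,1\}^n|.
$$
The function $w$ is monotone and subadditive. Let $D:=\{(\sigma,\tau)\in\cT\times\cT:|\sigma|=|\tau|\}$. For $A\sub D$ and $\beta\in\{0,1\}^\Nat$, let $\pi(A)$ be the projection of~$A$ onto the first coordinate, and let
$$
	A_\beta:=\{\tau\in\cT:\,(\beta|n,\tau)\in A\mbox{ for }n=|\tau|\}.
$$
For $j\in\Nat$, let $\cA_j$ be the family of all $A\sub D$ such that $w(\pi(A))\leq j$ and $w(A_\beta)\leq j$ for every~$\beta$. We define $X$ as the completion of $c_{00}(D)$ under the norm
$$
	\|x\|:=\sum_{j\in\Nat}2^{-j}\|x\|_j,\quad\mbox{where}\quad\|x\|_j:=\sup_{A\in\cA_j}\sum_{d\in A}|x(d)|.
$$
The unit vectors $e_d$, $d\in D$, form a normalized unconditional basis of~$X$.

\begin{lem}\label{lem:Union}
Every sequence $(A^k)$ of pairwise disjoint finite members of~$\cA_j$ has a subsequence whose union belongs to~$\cA_{3j}$.
\end{lem}
\begin{proof}
We first consider finite sets $E^k\sub\cT$ with $w(E^k)\leq j$, such that each level of~$\cT$ meets only finitely many of them. By passing to a subsequence, we find $T\sub\cT$ and $n_1<n_2<\dots$ such that $T(E^k)$ coincides with~$T$ up to level~$n_k$, and all elements of~$E^k$ have length in $(n_k,n_{k+1}]$. At each level in $(n_k,n_{k+1}]$, the set $T(\bigcup_iE^i)$ is contained in $T\cup T(E^k)$. Hence $w(\bigcup_iE^i)\leq2j$. Moreover, $w(T)\leq j$, and every node of~$T$ has arbitrarily long extensions in~$T$. So $T$ is the union of at most~$j$ infinite branches.

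Apply this to $E^k:=\pi(A^k)$. We keep the notation $T$ and $n_k$ for this case, and let $\beta_1,\dots,\beta_l$ be the branches of~$T$. Then apply it successively to the sequences $(A^k_{\beta_i})_k$. We get a subsequence whose union~$A$ satisfies $w(\pi(A))\leq2j$ and $w(A_{\beta_i})\leq2j$ for all $i\leq l$.

Let $\beta$ be any other branch of~$\cT$, and let $m$ be the least integer with $\beta|m\notin T$. The elements of~$A_\beta$ of length less than~$m$, if any, belong to a single~$A_{\beta_i}$. If $A^k_\beta$ has an element of length at least~$m$, then $\beta|m\in T(\pi(A^k))\setminus T$. This forces $n_k<m\leq n_{k+1}$, which holds for at most one~$k$. Therefore $w(A_\beta)\leq2j+j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:Example}]
Suppose that $X$ fails the Schur property. Then it contains a normalized weakly null sequence $(x_k)$ with pairwise disjoint finite supports. The space $X$ embeds isometrically into the $\ell^1$-sum of the completions of $(c_{00}(D),2^{-j}\|\cdot\|_j)$, and weakly compact subsets of an $\ell^1$-sum have uniformly small tails. So there is~$j$ such that $\sum_{i>j}2^{-i}\|x_k\|_i\leq1/2$ for all~$k$. Since the norms $\|\cdot\|_i$ increase with~$i$, we get $\|x_k\|_j\geq1/2$.

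Choose $A^k\in\cA_j$ inside the support of~$x_k$ with $\sum_{d\in A^k}|x_k(d)|\geq1/2$. By Lemma~\ref{lem:Union}, we can assume that $\bigcup_kA^k\in\cA_{3j}$. Then
$$
	x^*(x):=\sum_{k\in\Nat}\sum_{d\in A^k}{\rm sign}(x_k(d))\,x(d)
$$
defines an element of~$X^*$ with $x^*(x_k)\geq1/2$ for all~$k$, a contradiction. Hence $X$ is a Schur space.

We now use $\Omega:=\prod_{n\in\Nat}\{0,1\}^n$ with the product~$\mu$ of the uniform probabilities. Its measure algebra is that of $[0,1]$, so $L^1(\mu,X)$ is isometric to $L^1([0,1],X)$. For $\sigma\in\{0,1\}^n$, define $f_\sigma(\omega):=e_{(\sigma,\omega_n)}$, and put
$$
	K_\beta:=\{f_{\beta|n}:\,n\in\Nat\}\cup\{0\}.
$$

{\em Each $K_\beta$ is weakly compact.} Fix $P\in[\Nat]$ and $j,m\in\Nat$. If $A\in\cA_j$, then $\omega_n|m$ takes at most $j$ values on the set $\{n\geq m:(\beta|n,\omega_n)\in A\}$. The random variables $\omega_n|m$, $n\geq m$, are independent and uniformly distributed on $\{0,1\}^m$. By the strong law of large numbers,
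$$
	\limsup_{N\to\infty}\Big\|\frac1N\sum_{n\in P|N}f_{\beta|n}(\omega)\Big\|_j\leq\frac{j}{2^m}\quad\mbox{for }\mu\mbox{-a.e. }\omega.
$$
Here $m$ is arbitrary, and all these norms are at most~$1$. By dominated convergence, the means of every subsequence of $(f_{\beta|n})$ tend to~$0$ in $L^1(\mu,X)$. It follows that $(f_{\beta|n})$ is weakly null.

{\em No infinite union is relatively weakly compact.} An infinite set $I\sub\{0,1\}^\Nat$ contains a sequence $(\beta_k)$ converging to some~$\beta$, such that $\beta_k$ first differs from~$\beta$ at a coordinate~$m_k$, with $m_1<m_2<\dots$. The nodes $\sigma_k:=\beta_k|m_k$ are pairwise incomparable and $w(\{\sigma_k:k\in\Nat\})\leq2$. Hence $\{(\sigma_k,\omega_{m_k}):k\in\Nat\}\in\cA_2$ for every $\omega\in\Omega$. This gives
$$
	\Big\|\sum_kc_kf_{\sigma_k}\Big\|_{L^1(\mu,X)}\geq\frac12\sum_k|c_k|
$$
for every finitely supported $(c_k)$. So $\bigcup_{\gamma\in I}K_\gamma$ contains a sequence equivalent to the usual basis of~$\ell^1$.

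Finally, suppose that $S$ and $\Phi$ witness that $L^1(\mu,X)$ is SWCD. Choose compact sets $L_\beta\sub S$ with $K_\beta\sub\Phi(L_\beta)$. The non-empty compact subsets of~$S$ form a separable space under the Hausdorff metric. So there exist pairwise distinct $\beta,\beta_1,\beta_2,\dots$ with $L_{\beta_k}\to L_\beta$. The set $L:=L_\beta\cup\bigcup_kL_{\beta_k}$ is compact. Then $\Phi(L)$ is weakly compact and contains $\bigcup_kK_{\beta_k}$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alb-kal}
F.~Albiac and N.~J. Kalton, \emph{Topics in Banach space theory}, Graduate Texts in Mathematics, vol.~233, Springer, New York, 2006.

\bibitem{ald}
D.~J. Aldous, \emph{Limit theorems for subsequences of arbitrarily-dependent sequences of random variables}, Z. Wahrsch. Verw. Gebiete \textbf{40} (1977), 59--82.

\bibitem{bal}
E.~J. Balder, \emph{Infinite-dimensional extension of a theorem of Koml\'{o}s}, Probab. Theory Related Fields \textbf{81} (1989), 185--188.

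\bibitem{bat-hie}
J.~Batt and W.~Hiermeyer, \emph{On compactness in $L_p(\mu,X)$ in the weak topology and in the topology $\sigma(L_p(\mu,X),L_q(\mu,X'))$}, Math. Z. \textbf{182} (1983), 409--423.

\bibitem{bru-suc}
A.~Brunel and L.~Sucheston, \emph{On $B$-convex Banach spaces}, Math. Systems Theory \textbf{7} (1974), 294--299.

\bibitem{cas-val}
C.~Castaing and M.~Valadier, \emph{Convex analysis and measurable multifunctions}, Lecture Notes in Mathematics, vol.~580, Springer, Berlin, 1977.

\bibitem{cem}
P.~Cembranos, \emph{The weak Banach-Saks property on $L^p(\mu,E)$}, Math. Proc. Cambridge Philos. Soc. \textbf{115} (1994), 283--290.

\bibitem{dia}
S.~D\'{i}az, \emph{Weak compactness in $L^1(\mu,X)$}, Proc. Amer. Math. Soc. \textbf{124} (1996), 2685--2693.

\bibitem{die}
J.~Diestel, \emph{Remarks on weak compactness in $L_1(\mu,X)$}, Glasgow Math. J. \textbf{18} (1977), 87--91.

\bibitem{drs}
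J.~Diestel, W.~M. Ruess and W.~Schachermayer, \emph{On weak compactness in $L^1(\mu,X)$}, Proc. Amer. Math. Soc. \textbf{118} (1993), 447--453.

\bibitem{gar}
D.~J.~H. Garling, \emph{Subsequence principles for vector-valued random variables}, Math. Proc. Cambridge Philos. Soc. \textbf{86} (1979), 301--311.

\bibitem{hww}
P.~Harmand, D.~Werner and W.~Werner, \emph{$M$-ideals in Banach spaces and Banach algebras}, Lecture Notes in Mathematics, vol.~1547, Springer, Berlin, 1993.

\bibitem{kam-mer}
K.~K. Kampoukos and S.~K. Mercourakis, \emph{A new class of weakly countably determined Banach spaces}, Fund. Math. \textbf{208} (2010), 155--171.

\bibitem{kat-wei}
Y.~Katznelson and B.~Weiss, \emph{A simple proof of some ergodic theorems}, Israel J. Math. \textbf{42} (1982), 291--296.

\bibitem{kom}
J.~Koml\'{o}s, \emph{A generalization of a problem of Steinhaus}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 217--229.

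\bibitem{mer-sta}
S.~Mercourakis and E.~Stamati, \emph{A new class of weakly $K$-analytic Banach spaces}, Comment. Math. Univ. Carolin. \textbf{47} (2006), 291--312.

\bibitem{rod}
J.~Rodr\'{i}guez, \emph{A class of weakly compact sets in Lebesgue-Bochner spaces}, arXiv:1611.07199.

\bibitem{rod-open}
J.~Rodr\'{i}guez, \emph{Open problems in Banach spaces and measure theory}, arXiv:1607.07787.

\bibitem{ros}
H.~P. Rosenthal, \emph{A characterization of Banach spaces containing $l^1$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974), 2411--2413.

\bibitem{sch}
W.~Schachermayer, \emph{The Banach-Saks property is not $L^2$-hereditary}, Israel J. Math. \textbf{40} (1981), 340--344.

\bibitem{sch-whe}
G.~Schl\"{u}chtermann and R.~F. Wheeler, \emph{On strongly WCG Banach spaces}, Math. Z. \textbf{199} (1988), 387--398.

\bibitem{szl}
W.~Szlenk, \emph{Sur les suites faiblement convergentes dans l'espace $L$}, Studia Math. \textbf{25} (1965), 337--341.

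\bibitem{tal-dp}
M.~Talagrand, \emph{La propri\'{e}t\'{e} de Dunford-Pettis dans $\mathcal{C}(K,E)$ et $L^1(E)$}, Israel J. Math. \textbf{44} (1983), 317--321.

\bibitem{tal-wc}
M.~Talagrand, \emph{Weak Cauchy sequences in $L^1(E)$}, Amer. J. Math. \textbf{106} (1984), 703--724.

\bibitem{ulg}
A.~\"{U}lger, \emph{Weak compactness in $L^1(\mu,X)$}, Proc. Amer. Math. Soc. \textbf{113} (1991), 143--149.

\end{thebibliography}

\end{document}
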